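\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[left=1.2in,right=1.2in,top=1.4in,bottom=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lf}{\mathit{lf}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fillrad}{FillRad}
\DeclareMathOperator{\supp}{supp}
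\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Filling Radius, Linking Numbers and Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wang--Xie--Yu--Zhu bound on the filling radius of complete spin manifolds with uniformly positive scalar curvature and finite asymptotic dimension. Alexander duality replaces quantitative $K$-theory. The proof does not need bounded geometry and gives a better constant.
\end{abstract}

\maketitle

\section{Introduction}

The background of this paper is a conjecture of Gromov on the size of manifolds with positive scalar curvature.

\begin{conjecture}[see \cite{GromovDozen}]\label{conj}
For each $n$ there is a constant $c_n$ such that $\fillrad(M)\leq c_n/\sigma$ for every complete Riemannian manifold $(M^n,g)$ with $\Sc_g\geq\sigma^2>0$.
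\end{conjecture}

Wang, Xie, Yu and Zhu \cite[Theorem 1.2]{WXYZ} established a large scale version of this statement for spin manifolds of finite asymptotic dimension. Our purpose is to give a short proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $(M^n,g)$ be a complete, noncompact, spin Riemannian manifold with $\Sc_g\geq\sigma^2>0$. If $M$ has asymptotic dimension at most $m$ with control function $\cD$, then
\[
\fillrad_\Q(M)\leq \cD\Big(\frac{4m+6}{\sigma}\Big).
\]
\end{theorem}

Here $\cD\colon\R^+\to\R^+$ is non-decreasing with $\cD(r)\geq r$. The hypothesis means that, for every $r>0$, there is a cover of $M$ by sets of diameter at most $\cD(r)$ such that each open ball of radius $r$ meets at most $m+1$ of them. In \cite{WXYZ} the manifold is also assumed to have bounded geometry, and the bound is $\cD(Ae^{Bm}/\sigma)$ with universal constants $A$ and $B$.

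The proof in \cite{WXYZ} pairs the Dirac operator with a $K$-theory class pulled back from the nerve of a cover. Its main input is the theorem of Wang, Xie and Yu \cite{WXY} that all $K$-theory classes of an $m$-dimensional complex have representatives whose Lipschitz constants are bounded in terms of $m$. That theorem is proved by induction on skeleta, using controlled Mayer--Vietoris sequences. It is then combined with quantitative estimates for the index pairing and, in odd dimensions, with a product formula for the filling radius. More recently, the preprint \cite{OpenAI} has given a proof of Gromov's Urysohn width conjecture, which is stronger than Conjecture \ref{conj}, by a much longer argument involving nonlinear elliptic equations and singular minimal hypersurfaces. We use none of these results.

Our argument runs as follows. Take the cutoff functions of a cover at scale $r$ as the coordinates of a map $f\colon M\to\R^q$. The differential of $f$ has size about $(m+1)/r$, however large $q$ is. If the filling radius is large, then $f(M)$ does not bound in its $\frac12$-neighborhood. By Alexander duality, it is then linked with a closed spin manifold $Y$ which stays about $\frac12$ away from it. The Gauss map $M\times Y\to\Sph^{q-1}$ of this link has nonzero degree and varies slowly along $M$. We know nothing about the geometry of $Y$, but this does not matter, because the metric of $Y$ can be scaled up at will. The Gromov--Lawson obstruction on $M\times Y$ then gives $r\leq 2(m+1)/\sigma$. Thus the topology which had to be controlled on the nerve is moved to a factor where no control is needed.

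The ingredients have a long history. The reduction to the nerve (Lemma \ref{lem:nerve}) is standard and is also the first step in \cite{WXYZ}. Lemma \ref{lem:sphere} is the argument of Gromov and Lawson \cite{GL} with a form of Llarull's curvature estimate \cite{Llarull}. Detecting homology by Lipschitz maps which depend on an auxiliary parameter goes back to \cite[Section 13]{GL} and to Connes, Gromov and Moscovici \cite{CGM}. Ma, Wang, Xie, Yu and Zhu \cite{MWXYZ} use this idea, with an enlarged parameter manifold, in their work on higher $\widehat A$-genera. Closest in spirit is the work of Dranishnikov \cite{Dranishnikov}, who deduced stable hypersphericity of uniformly contractible manifolds from coarse embeddings in Euclidean or Hilbert space. Related ideas occur in Gromov's lectures \cite{GromovFour}, and we claim no priority for the Euclidean statement in Proposition \ref{prop:euclid}. The point of this paper is that this statement and the elementary Lemma \ref{lem:euclid} suffice for Theorem \ref{thm:main}.

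Section \ref{sec:prelim} recalls the filling radius and two classical facts from topology. Section \ref{sec:asdim} constructs the map to Euclidean space. Section \ref{sec:proof} contains the index argument and the proof of Theorem \ref{thm:main}.

\section{Filling radius and linking numbers}\label{sec:prelim}

Throughout, $(M^n,g)$ is connected, oriented, complete and noncompact, and homology has rational coefficients.

\subsection{Filling radius}
Fix $x_0\in M$. The Kuratowski embedding of $M$ into the Banach space $L^\infty(M)$ of bounded functions is the isometric map
\[
\Psi(x)=\dist(x,\cdot)-\dist(x_0,\cdot).
\]
Let $N_R$ be the closed $R$-neighborhood of $\Psi(M)$. As in \cite{WXYZ}, we write $H^{\lf}_*$ for the homology of those possibly infinite singular chains which have only finitely many simplices meeting any given bounded set. For a locally finite simplicial complex, ``bounded'' means relatively compact, and $H_*^{\lf}$ is also computed by infinite simplicial chains.

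\begin{definition}[Gromov \cite{GromovFilling}]
The rational filling radius of $M$ is
\[
\fillrad_\Q(M)=\inf\{R>0:\Psi_*[M]=0\text{ in }H^{\lf}_n(N_R)\}.
\]
\end{definition}

If a continuous map $f\colon M\to W$ takes a constant value $w_0$ outside a compact set $C$, we write
\[
f_*[M]\in H_n(W,w_0)=H_n(W)
\]
for the image of the orientation class in $H_n(M,M\setminus C)$. It does not depend on $C$.

\subsection{Linking numbers}
Let $\omega$ denote the rotation invariant volume form of total mass one on a unit sphere. For distinct points $u,v\in\R^q$, put
\[
\Gamma(u,v)=\frac{u-v}{|u-v|}\in\Sph^{q-1}.
\]

\begin{theorem}[Alexander duality, see {\cite[Section 6.2]{Spanier}}]\label{thm:alexander}
Let $K\subset\R^q$ be a compact polyhedron and let $1\leq n\leq q-2$. Then the linking pairing
\[
H_n(K)\times H_{q-n-1}(\R^q\setminus K)\to\Q,\qquad \lk(z,w)=\langle[\omega],\Gamma_*(z\times w)\rangle,
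\]
is nondegenerate.
\end{theorem}

\begin{theorem}[Serre \cite{Serre}, Thom \cite{Thom}]\label{thm:serre}
If $Z\subset\R^q$ is open, then $H_k(Z)$ is spanned over $\Q$ by classes $h_*[Y]$, where $Y$ is a closed connected spin $k$-manifold and $h\colon Y\to Z$ is smooth.
\end{theorem}

Indeed, framed bordism is stable homotopy, which agrees rationally with homology, and stably framed manifolds are spin.

\section{Euclidean maps of spaces with finite asymptotic dimension}\label{sec:asdim}

Fix $r>0$ and a cover $\{U_i\}_{i\in I}$ of $M$ by nonempty sets of diameter at most $\cD(r)$, such that each open $r$-ball meets at most $m+1$ of them. Put
\[
V_i=\{x\in M:\dist(x,U_i)<r\}.
\]
Every point lies in at most $m+1$ of the $V_i$. A bounded set meets only finitely many $V_i$, since its $r$-neighborhood is covered by finitely many $r$-balls. Hence the nerve $\cN$ of $\{V_i\}$ is a locally finite simplicial complex. We denote its vertices by $v_i$.

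Fix $L>1/r$. Smoothing a piecewise linear function of $\dist(\cdot,U_i)$ gives a smooth function $\phi_i\colon M\to[0,1]$ with
\[
\phi_i=1\text{ on }U_i,\qquad \supp\phi_i\subset V_i,\qquad |d\phi_i|\leq L.
\]
At every point of $M$ we then have
\begin{equation}\label{eq:gradient}
\sum_{i\in I}|d\phi_i|\leq(m+1)L.
\end{equation}

For a vector $y=(y_i)_{i\in I}$, let $s(y)=\{i:y_i>\frac12\}$. Whenever $s(y)$ is nonempty and spans a simplex of $\cN$, define
\[
\beta(y)=\frac{\sum_i(y_i-\frac12)_+\,v_i}{\sum_i(y_i-\frac12)_+}\in\cN,
\]
where $t_+=\max\{t,0\}$. In particular we obtain a continuous map
\[
\nu\colon M\to\cN,\qquad \nu(x)=\beta\big((\phi_i(x))_{i\in I}\big).
\]
The point $\nu(x)$ lies in the simplex spanned by $\{i:x\in V_i\}$, so $\nu$ is proper.

\begin{lemma}\label{lem:nerve}
If $\nu_*[M]=0$ in $H_n^{\lf}(\cN)$, then $\fillrad_\Q(M)\leq\frac12\cD(r)+r$.
\end{lemma}

\begin{proof}
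Put $R=\frac12\cD(r)+r$, and let $G\colon\cN\to L^\infty(M)$ be the map which is affine on simplices and satisfies
\[
G(v_i)=\dist(U_i,\cdot)+\tfrac12\cD(r)-\dist(x_0,\cdot).
\]
For $x\in V_i$ and $x'\in M$, the triangle inequality gives
\[
-r\leq\dist(x,x')-\dist(U_i,x')\leq\cD(r)+r.
\]
Thus $\|\Psi(x)-G(v_i)\|_\infty\leq R$. By convexity, $G$ maps the simplex spanned by $\{i:x\in V_i\}$ into the closed $R$-ball about $\Psi(x)$. Every simplex of $\cN$ is a face of one of these. Therefore $G$ takes values in $N_R$, and so does the straight line homotopy from $\Psi$ to $G\circ\nu$.

The same ball containment shows that bounded sets have relatively compact preimages under $G$ and under the homotopy. So both act on locally finite chains, and $\Psi_*[M]=G_*\nu_*[M]=0$ in $H_n^{\lf}(N_R)$.
\end{proof}

The next lemma replaces the nerve by an open subset of Euclidean space. The radius $\frac12$ in it does not depend on the dimension of that space.

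\begin{lemma}\label{lem:euclid}
Suppose that $\nu_*[M]\neq0$ in $H_n^{\lf}(\cN)$. Then there is a finite set $J\subset I$ such that the compactly supported map
\[
f=(\phi_j)_{j\in J}\colon M\to\R^J
\]
satisfies $f_*[M]\neq0$ in $H_n(W)$, where $W$ is the open Euclidean $\frac12$-neighborhood of $f(M)$.
\end{lemma}

\begin{proof}
The complex of infinite simplicial chains is the dual of the complex of finitely supported cochains. Since $\Q$ is a field, some finitely supported cocycle $c$ is nonzero on $\nu_*[M]$. Let $J_0\subset I$ index the vertices of the simplices in the support of $c$. Let $\cA\subset\cN$ be the subcomplex of simplices with no vertex in $J_0$, and let $\pi\colon\cN\to\cN/\cA$ collapse it to a point $*$. The map $\pi\circ\nu$ equals $*$ outside the bounded set $\Omega=\bigcup_{i\in J_0}V_i$. As $c$ vanishes on $\cA$, we have
\begin{equation}\label{eq:collapse}
(\pi\circ\nu)_*[M]\neq0\quad\text{in }H_n(\cN/\cA).
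\end{equation}

Take $J=\{j:V_j\cap\Omega\neq\emptyset\}$, and extend vectors in $\R^J$ by zero to $I$. If $x\in M$ and $y\in\R^J$ satisfy $|y-f(x)|<\frac12$, then
\begin{equation}\label{eq:sandwich}
\{j\in J:x\in U_j\}\subset s(y)\subset\{j\in J:x\in V_j\}.
\end{equation}
So for $y\in W$ the set $s(y)$ is empty or spans a simplex. Define $\rho\colon W\to\cN/\cA$ by
\[
\rho(y)=\begin{cases}\pi(\beta(y)),&s(y)\neq\emptyset,\\ *,&s(y)=\emptyset.\end{cases}
\]
Consider $\rho$ on the open ball of radius $\frac12$ about $f(x)$.
\begin{enumerate}
\item If $x\in\Omega$, then $J$ contains every $j$ with $x\in V_j$. By \eqref{eq:sandwich}, $s(y)$ is nonempty throughout the ball. Hence $\rho$ is continuous there, and $\rho(f(x))=\pi(\nu(x))$.
\item If $x\notin\Omega$, then \eqref{eq:sandwich} shows that $s(y)\cap J_0=\emptyset$ throughout the ball. Hence $\rho$ is constant there, equal to $*=\pi(\nu(x))$.
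\end{enumerate}
These balls cover $W$. Thus $\rho$ is continuous and $\rho\circ f=\pi\circ\nu$, and the lemma follows from \eqref{eq:collapse}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Relative index}
The only result from index theory that we need is the following. Let $X$ be a complete spin manifold of even dimension and $E$ a Hermitian bundle with unitary connection. The twisted Dirac operator satisfies the Lichnerowicz formula
\[
D_E^2=\nabla^*\nabla+\frac{\Sc}{4}+\mathcal R^E,\qquad \mathcal R^E=\sum_{a<b}(e_a\cdot e_b\,\cdot)\otimes R^E(e_a,e_b),
\]
where $\{e_a\}$ is an orthonormal frame and $R^E$ is the curvature of $E$.

\begin{theorem}[Gromov--Lawson {\cite[Theorem 4.18]{GL}}]\label{thm:relative}
Suppose that $E_0$ and $E_1$ agree, with their metrics and connections, outside a compact subset of $X$, and that $\Sc/4+\mathcal R^{E_i}$ is uniformly positive outside a compact set. Then the operators $D^+_{E_i}$ have finite $L^2$-indices, and
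\[
\ind D^+_{E_1}-\ind D^+_{E_0}=\int_X\widehat A(X)\wedge(\ch E_1-\ch E_0).
\]
\end{theorem}

For a linear map $T$ between Euclidean spaces, let $\|T\|_1$ be the trace norm, that is, the sum of the singular values. It satisfies $\|ST\|_1\leq\|S\|\,\|T\|_1$, and it equals the operator norm when $T$ has rank one.

\begin{lemma}\label{lem:sphere}
Let $X$ be a complete spin manifold of dimension $2l\geq 2$, and let $\Phi_0,\Phi_1\colon X\to\Sph^{2l}$ be smooth maps which agree outside a compact set. If
\[
\inf_X\big(\Sc-\|d\Phi_i\|_1^2\big)>0\qquad\text{for }i=0,1,
\]
then $\int_X(\Phi_1^*\omega-\Phi_0^*\omega)=0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a linear map from $\R^{2l+1}$ to the Hermitian matrices of size $2^l$ with $\gamma(u)^2=|u|^2$. The Bott bundle $E\to\Sph^{2l}$ is the image of the projection $p(u)=\frac12(1+\gamma(u))$. With the connection $p\circ d$, its curvature is
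\[
R^E(\xi,\eta)=\tfrac14\,p\,[\gamma(\xi),\gamma(\eta)]\,p,\qquad\text{so that}\quad\|R^E(\xi,\eta)\|\leq\tfrac12|\xi|\,|\eta|.
\]
Its Chern character form is rotation invariant, and $E$ represents the Bott generator. Hence $\ch E=2^{l-1}\pm\omega$ as differential forms.

Put $E_i=\Phi_i^*E$. At a given point, choose $\{e_a\}$ so that the numbers $\mu_a=|d\Phi_i(e_a)|$ are the singular values of $d\Phi_i$. Then
\[
\|\mathcal R^{E_i}\|\leq\frac12\sum_{a<b}\mu_a\mu_b\leq\frac14\|d\Phi_i\|_1^2.
\]
So $\Sc/4+\mathcal R^{E_i}$ is uniformly positive on all of $X$. Since $X$ is complete, both operators $D_{E_i}$ have trivial $L^2$-kernel, and both indices vanish. The form $\ch E_1-\ch E_0=\pm(\Phi_1^*\omega-\Phi_0^*\omega)$ has top degree, so Theorem \ref{thm:relative} gives the result.
\end{proof}

\subsection{Filling in Euclidean space}

\begin{proposition}\label{prop:euclid}
Suppose that $M$ is spin and $\Sc_g\geq\sigma^2>0$. Let $\delta>0$, and let $f=(f_1,\dots,f_q)\colon M\to\R^q$ be a smooth compactly supported map with
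\[
\Lambda\coloneqq\sup_M\sum_{j=1}^q|df_j|<\sigma\delta.
\]
Then $f_*[M]=0$ in $H_n(W)$, where $W$ is the open $\delta$-neighborhood of $f(M)$.
\end{proposition}

\begin{proof}
If we append a zero coordinate to $f$, the new neighborhood projects onto the old one. We may therefore assume that $q$ is odd and $q\geq n+2$. Choose $\delta'$ with $\Lambda/\sigma<\delta'<\delta$. Let $K\subset W$ be a finite union of closed cubes which contains the $\delta'$-neighborhood of the compact set $f(M)$. Note that $0\in f(M)$.

Suppose that $f_*[M]\neq0$ in $H_n(W)$. Then $f_*[M]\neq0$ in $H_n(K)$ as well. By Theorems \ref{thm:alexander} and \ref{thm:serre}, there are a closed connected spin manifold $Y$ of dimension $q-n-1$ and a smooth map $h\colon Y\to\R^q\setminus K$ with
\[
\lk(f_*[M],h_*[Y])\neq0.
\]
The spin manifold $X=M\times Y$ has even dimension $q-1$. Define $\Phi_0,\Phi_1\colon X\to\Sph^{q-1}$ by
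\[
\Phi_0(x,y)=\Gamma(0,h(y)),\qquad\Phi_1(x,y)=\Gamma(f(x),h(y)).
\]
These maps agree outside the compact set $\supp f\times Y$. We have $\Phi_0^*\omega=0$, because $\Phi_0$ factors through $Y$ and $\dim Y<q-1$. By the definition of the linking pairing,
\begin{equation}\label{eq:gauss}
\int_X(\Phi_1^*\omega-\Phi_0^*\omega)=\int_X\Phi_1^*\omega=\lk(f_*[M],h_*[Y])\neq0.
\end{equation}

Now fix any metric $g_Y$ on $Y$, and give $X$ the complete metric $g+\lambda^2g_Y$. Since $Y$ is compact, as $\lambda\to\infty$ we have, uniformly on $X$,
\[
\Sc_X\geq\sigma^2-O(\lambda^{-2}),\qquad\|dh\|_1=O(\lambda^{-1}).
\]
Moreover $\|df\|_1\leq\sum_j|df_j|\leq\Lambda$. The differential of $u\mapsto u/|u|$ has operator norm $1/|u|$, and $|f(x)-h(y)|\geq\delta'$ for all $x$ and $y$. In particular $|h(y)|\geq\delta'$. Therefore
\[
\|d\Phi_1\|_1\leq\frac{\|df\|_1+\|dh\|_1}{\delta'}\leq\frac{\Lambda}{\delta'}+O(\lambda^{-1}),\qquad\|d\Phi_0\|_1=O(\lambda^{-1}).
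\]
Since $\Lambda/\delta'<\sigma$, Lemma \ref{lem:sphere} applies when $\lambda$ is large. This contradicts \eqref{eq:gauss}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=(2m+3)/\sigma$. Since $(m+1)/r<\sigma/2$, we can choose $L>1/r$ with $(m+1)L<\sigma/2$. Carry out the construction of Section \ref{sec:asdim} with these values of $r$ and $L$.

By \eqref{eq:gradient}, for every nonempty finite $J\subset I$ the map $f=(\phi_j)_{j\in J}$ satisfies the hypothesis of Proposition \ref{prop:euclid} with $\delta=\frac12$. So $f_*[M]$ vanishes in the $\frac12$-neighborhood of $f(M)$. Lemma \ref{lem:euclid} then shows that $\nu_*[M]=0$ in $H_n^{\lf}(\cN)$, and Lemma \ref{lem:nerve} gives
\[
\fillrad_\Q(M)\leq\tfrac12\cD(r)+r\leq\cD(2r)=\cD\Big(\frac{4m+6}{\sigma}\Big).
\]
The second inequality holds because $\cD(r)\leq\cD(2r)$ and $2r\leq\cD(2r)$.
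\end{proof}

\begin{remark}
Only one cover was used. The proof shows that $\fillrad_\Q(M)\leq\frac12\cD(r)+r$ as soon as a cover as in Section \ref{sec:asdim} exists at a single scale $r>2(m+1)/\sigma$.
\end{remark}

\end{document}
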